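\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{When does compression remove the stripes of a matter-wave soliton?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact mean-field ground states of a quasi-one-dimensional spin-orbit coupled Bose-Einstein condensate in linear and nonlinear optical lattices. A variational calculation by Sekh and Talukdar suggested that the nonlinear lattice removes the nodes of a stripe soliton gradually and finally eliminates the effect of spin-orbit coupling. Under an explicit condition that covers all their parameter sets, we prove that at every compression a ground state has either infinitely many nodes or none. For strong compression we find the sharp boundary between these cases, which is a spontaneous spin polarization. Beyond it we obtain, away from lattice resonances, the full sequence of thresholds at which the number of density peaks falls from infinity to one. If the attraction between unlike spins is at least as strong as that between like spins, the nodes survive arbitrarily strong compression. In both cases spin-momentum locking saturates, and at fixed spin-orbit coupling the Fisher information product tends to $4\pi^2/9$.
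\end{abstract}
\maketitle

\section*{1. Introduction}

A bound quantum system can change its character when it is forced into a small volume. The classic example is the hydrogen atom in a box, whose binding weakens as the box shrinks \cite{SW}. Sekh and Talukdar \cite{ST,ST0} carried this question over to a spin-orbit coupled Bose-Einstein condensate (SOC BEC), with a nonlinear optical lattice supplying the pressure. Using a trial function with prescribed spin populations, they found that the side peaks of a stripe soliton fade as the lattice is strengthened. They concluded that pressure can turn the system into a condensate free of spin-orbit effects. Here we determine what the Gross-Pitaevskii equation itself predicts, without restricting the form of the solution.

Raman-induced spin-orbit coupling \cite{Lin} gives a repulsive gas both a stripe phase and a spin-polarized plane-wave phase \cite{LPS}. Their bright-soliton analogues were constructed at small amplitude in Ref.~\cite{Ach}, and nodes were found numerically in attractive ground states in Ref.~\cite{Xu}. Existence and limit theorems for trapped ground states are given in Ref.~\cite{Bao}. Without spin-orbit coupling, symmetry breaking of linearly coupled solitons has long been known in fiber optics \cite{Wright}, and a recent variational treatment for condensates appears in Ref.~\cite{Sarkar}. A transition from real to complex solitons has also been seen numerically in a spin-orbit model with Lee-Huang-Yang terms \cite{Chen}. To our knowledge, these works do not determine the number of nodes or peaks of the exact ground state in the two lattices.

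In section 2 we prove that the number of nodes is zero or infinite, whatever the strength of the nonlinear lattice. In section 3 we locate the transition for strong compression and count the peaks beyond it. There we also evaluate the Fisher informations
\begin{equation}
I_x=4\int\Big(\frac{d\sqrt{\rho}}{dx}\Big)^2dx,\qquad
I_p=4\int\Big(\frac{d\sqrt{\tilde\rho}}{dp}\Big)^2dp
\label{fisher}
\end{equation}
of the normalized position and momentum densities, which served as the diagnostic in Ref.~\cite{ST}. Section 4 contains our conclusions and the limits of the results.

\section*{2. Ground states of the spin-orbit coupled condensate in optical lattices}

The model of Ref.~\cite{ST} is
\begin{equation}
i\partial_t\psi_j=\Big(-\tfrac12\partial_x^2+i(-1)^jk_s\partial_x+V+\gamma|\psi_j|^2+\beta|\psi_{3-j}|^2\Big)\psi_j+\Omega\psi_{3-j},\qquad j=1,2,
\end{equation}
with spin-orbit coupling $k_s>0$, Rabi frequency $\Omega>0$ and total norm one. As there, the lattices share a wave number $k$. We move the origin by half a period, so that
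\begin{equation}
V=-V_0\cos kx,\qquad \gamma=\gamma_0-\gamma_1\cos kx,\qquad \beta=\beta_0-\beta_1\cos kx .
\end{equation}
We also reverse the sign of $\psi_2$ and add $k_s^2/2$ to the energy, which becomes
\begin{equation}
E=\langle\psi,h\psi\rangle+\tfrac12\int(gn^2+\delta s^2)\,dx,\qquad
h=\tfrac12(p+k_s\sigma_z)^2-\Omega\sigma_x+V .
\end{equation}
Here $n=|\psi_1|^2+|\psi_2|^2$, $s=|\psi_1|^2-|\psi_2|^2$, $g=(\gamma+\beta)/2$ and $\delta=(\gamma-\beta)/2$. A soliton is a normalized $H^1$ solution of $(h+gn+\delta s\sigma_z)\psi=\mu\psi$. It is smooth and vanishes at infinity together with its derivative. A ground state is a soliton that minimizes $E$.

Let $E_0\ge-\Omega-|V_0|$ be the bottom of the spectrum of $h$. Ground states exist whenever $\inf E<E_0$. Indeed, let $e(N)$ be the infimum of $E-E_0N$ at norm $N$. Since $h\ge E_0$, rescaling the amplitude gives $e(N)\ge N^2e(1)$ for $0<N<1$. Thus $e(1)<0$ implies $e(N)+e(1-N)>e(1)$. This excludes both vanishing and splitting in the concentration-compactness alternative \cite{Lions}, so minimizing sequences are precompact up to lattice translations. The set of ground states is then orbitally stable by the argument of Ref.~\cite{CL}.

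We shall also use the standard scalar result \cite{CL}
\begin{equation}
\min_{\|f\|_2=1}\int\Big(\tfrac12f'^2-\tfrac c2f^4\Big)=-\frac{c^2}{24}\qquad(c>0).
\label{scalar}
\end{equation}
For $c=2$, every nonnegative minimizing sequence converges in $H^1$, after translations, to $Q=2^{-1/2}\sech y$.

Write $\psi_{1,2}=(u\pm iv)/\sqrt2$ and $w=(u,v)$. Then $n=|w|^2$, $s=-2\,{\rm Im}(\bar uv)$ and
\begin{equation}
\langle\psi,h\psi\rangle=\int\Big[\tfrac12|Pw|^2+\bar w\cdot(V-\Omega Z)w\Big]dx,\quad
P=\partial_x+k_sJ,\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The striped profile in Eq.~(9) of Ref.~\cite{ST} is the density of the coherent sum of the two components. Accordingly we set $\rho=|u|^2/\|u\|_2^2$, and define $\tilde\rho$ in the same way from the Fourier transform of $u$. A \emph{node} is a zero of $\rho$, and a \emph{peak} is a local maximum. We call a soliton \emph{balanced} if $w$ is real up to a constant phase, so that $s\equiv0$. We call it \emph{polarized} if $s$ vanishes nowhere.

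\medskip
\noindent{\bf Theorem 1.} {\it Let $\gamma_0,\gamma_1,\beta_0,\beta_1$ be arbitrary.

(i) Every ground state is either balanced or polarized. A polarized state has no nodes.

(ii) Put $\Phi(\nu)=\nu^2+\Omega^2/(\nu^2+k_s^2)$, and suppose that some $K>0$ satisfies
\begin{equation}
\Phi(K)-\Phi(0)>4|V_0|,\qquad \Delta:=K+\frac{\Omega k_s}{K^2+k_s^2}<k_s .
\label{cond}
\end{equation}
Then every balanced ground state, and every balanced soliton with $\mu<E_0$, has infinitely many nodes. More precisely, up to a constant phase $w=\sqrt n(\cos\theta,\sin\theta)$ with $n>0$ for large $|x|$, and $\limsup_{|x|\to\infty}|\theta'+k_s|\le\Delta$.}
\medskip

The second inequality in Eq.~(\ref{cond}) forces $\Omega<k_s^2$. For $V_0=0$ the condition is equivalent to $\Omega<k_s^2$, which is the whole region where the dispersion has two minima. Reference \cite{ST} uses $k_s=8$, $|V_0|=3$ and $\Omega\le35$. There $K=4$ works, because $\Phi(4)-\Phi(0)=16-\Omega^2/320>12$ and $\Delta=4+\Omega/10\le7.5$.

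\medskip
\noindent{\it Proof of (i).} We adapt the reflection argument used for symmetry of minimizers \cite{Lopes,SS}. If $s(x_0)=0$, a constant phase makes $w(x_0)$ real. Replace $w$ by $\bar w$ for $x>x_0$. The new function is continuous and has the same norm and energy, so it is a ground state and solves the stationary equation. It agrees with $w$ on a half-line and hence, by uniqueness for ordinary differential equations, everywhere. Thus $w=\bar w$ for $x>x_0$, and by uniqueness again for all $x$. If instead $s=-2\,{\rm Im}(\bar uv)$ has no zero, neither has $u$.

\medskip
\noindent{\it Proof of (ii).} Take $w$ real. By the symmetry $w(x)\to Zw(-x)$ it suffices to treat $x\to+\infty$. For real two-component functions $\varphi$ define
\[
q_I[\varphi]=\int_I\big[|P\varphi|^2+2\varphi\cdot(U-\Omega Z)\varphi\big]dx,\qquad
U=V-\mu+gn+2\delta\,(Jw)(Jw)^T .
\]
Since $Jw\cdot w=0$, the soliton solves $P^2w=2(U-\Omega Z)w$.

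For a ground state $q_{\mathbb R}\ge0$, because this form is the second variation of the energy in the direction $i\varphi$. If $\mu<E_0$, then $q_{\mathbb R}\ge0$ on functions supported in $[R,\infty)$ for large $R$, because $n\to0$. In both cases Eq.~(\ref{cond}) allows us to enlarge $R$ and choose a constant $\lambda$ such that
\[
\lambda\le2U\le\lambda+\Phi(K)-\Phi(0)\qquad(x\ge R).
\]

For real $\nu$ let
\[
S_\nu=\nu+T_\nu,\qquad T_\nu=-\frac{\Omega(\nu+k_sJ)Z}{\nu^2+k_s^2}.
\]
The matrix $T_\nu$ is symmetric and traceless, with norm $\Omega/\sqrt{\nu^2+k_s^2}<k_s$. Using $[J,T_\nu]=2JT_\nu$, one finds $S_\nu^2-k_s[J,S_\nu]=\Phi(\nu)-2\Omega Z$. Therefore
\begin{equation}
|P\varphi|^2+\varphi\cdot(\Phi(\nu)-2\Omega Z)\varphi=|(P+S_\nu)\varphi|^2-(\varphi\cdot S_\nu\varphi)' .
\label{square}
\end{equation}
The matrix $k_sJ+T_\nu$ has zero trace and positive determinant. So the solutions of $(P+S_\nu)\varphi=0$ are $e^{-\nu x}$ times bounded functions.

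Let $G(\xi)$ be the infimum of $q_{(x_0,\infty)}[\varphi]$ over $\varphi\in H^1$ with $\varphi(x_0)=\xi$. We claim that, as $x_0\to\infty$,
\begin{equation}
\xi\cdot S_{\nu_-}\xi-o(1)|\xi|^2\le G(\xi)\le\xi\cdot S_{\nu_+}\xi ,
\label{sandwich}
\end{equation}
where $\nu_\pm$ are chosen as follows.

If $\lambda>\Phi(0)$, take $\nu_->0$ with $\Phi(\nu_-)=\lambda$, and $\nu_+=(\nu_-^2+K^2)^{1/2}$. As $\Phi$ is convex in $\nu^2$, we have $\Phi(\nu_-)\le2U\le\Phi(\nu_+)$. The lower bound follows by dropping the square in Eq.~(\ref{square}). The upper bound follows by testing with a solution of $(P+S_{\nu_+})\varphi=0$.

If $\lambda\le\Phi(0)$, take $\nu_\pm=\pm K$. Then $2U\le\Phi(K)$, and the upper bound follows as before. For the lower bound, extend $\varphi$ to the left of $x_0$ by the solution of $(P+S_{-K})\varphi=0$, and cut it off on $[R,R+1]$, where it is exponentially small. By Eq.~(\ref{square}) the extension contributes at most $-\xi\cdot S_{-K}\xi+o(1)|\xi|^2$ to the form. Since the total is nonnegative, Eq.~(\ref{sandwich}) follows.

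Integration by parts on $(x_0,\infty)$ gives $q[w+\varphi]=q[w]+q[\varphi]-2\varphi(x_0)\cdot Pw(x_0)$. Put $w_0=w(x_0)$. Since $G$ is finite and even,
\[
G(w_0+\xi)-G(w_0-\xi)=-4\,\xi\cdot Pw(x_0).
\]
If $w_0=0$, this gives $Pw(x_0)=0$ and hence $w\equiv0$, which is impossible. Now choose $\xi=Jw_0$. Then $\xi\cdot Pw=n(\theta'+k_s)$, and the vectors $w_0\pm Jw_0$ are orthogonal with squared length $2n$. Because $T_\nu$ is traceless, Eq.~(\ref{sandwich}) yields
\[
|\theta'+k_s|\le\tfrac12\big(\nu_+-\nu_-+\|T_{\nu_+}+T_{\nu_-}\|\big)+o(1).
\]
In the second case the main term equals $\Delta$. In the first it is at most $K/2+\Omega/k_s$. This does not exceed $\Delta$, since $\Omega K^2/[k_s(K^2+k_s^2)]\le\Omega K/(2k_s^2)<K/2$. Thus $\theta\to-\infty$, and $u=\sqrt n\cos\theta$ has infinitely many zeros. $\square$
\medskip

At the parameters of Ref.~\cite{ST}, a ground state can therefore lose its nodes only by becoming polarized. We next determine when it does so.

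\section*{3. Density profile of the ground state as a function of compression}

From now on $\gamma_1,\beta_1\ge0$. The attraction is strongest at $x=0$, where its intra- and inter-component strengths are
\[
a=\gamma_1-\gamma_0,\qquad b=\beta_1-\beta_0 .
\]
A simple sufficient condition for polarization holds at finite compression. By Eq.~(\ref{scalar}), balanced states have $E\ge-(a+b)^2/96-\Omega-|V_0|$, and this number is at most $E_0$. For $a>0$, the state $\psi_1=\frac12\sqrt a\,e^{-ik_sx}\sech(ax/2)$, $\psi_2=0$ has
\[
E\le-\frac{a^2}{24}+|V_0|+\frac{(\pi^2-6)k^2\gamma_1}{72a},
\]
where we used $1-\cos kx\le k^2x^2/2$. Hence ground states exist and are nodeless if $a>0$ and
\begin{equation}
(a-b)(3a+b)>96(\Omega+2|V_0|)+6k^2\gamma_1/a .
\label{explicit}
\end{equation}
Take $\beta_1=0$ and the values $\gamma_0=\beta_0=-1$, $k=0.75$, $|V_0|=3$ of Ref.~\cite{ST}. For $\Omega=9$, $18$ and $35$, the condition holds when $\gamma_1\ge22$, $28$ and $36$ respectively.

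To state the sharp result we introduce
\begin{equation}
\kappa=\frac{a+\max(a,b)}4,\qquad z=\frac{k_s}{\kappa},\qquad F(z)=\frac{\pi z}{\sinh\pi z},\qquad
\Lambda=\frac{\kappa\,(a-b)}{6\,\Omega F(z)} .
\end{equation}
Here $\kappa$ will be the inverse width of the soliton. The factor $F$ is the reduction of the Rabi coupling familiar from variational treatments \cite{Wen,ST}. For $z_0>0$ and $j=1,2,\dots$ we also define
\begin{equation}
M_j=\max_{(2j-1)\pi\le t\le2j\pi}H(t),\qquad H(t)=-\cos t-z_0\coth\Big(\frac t{2z_0}\Big)\sin t .
\end{equation}
We show below that the maximum is attained at the root of $\tan t=z_0\tanh(t/z_0)$ in that interval, and that $M_j$ decreases strictly to $\sqrt{1+z_0^2}$. For $z_0=0$ we set $M_j=1$.

\medskip
\noindent{\bf Theorem 2.} {\it Fix $\Omega,V_0,k,\gamma_0,\beta_0$. Consider any sequence of $(\gamma_1,\beta_1,k_s)$, with $k_s$ bounded away from zero, along which
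\[
\kappa\to\infty,\qquad z\to z_0\in[0,\infty),\qquad\Lambda\to\Lambda_0\in[-\infty,\infty].
\]
Put $\eta=1/\max(1,\Lambda_0)$ and $m_0=\sqrt{1-\eta^2}$. Far enough along the sequence ground states exist, and any choice of them has the following properties.

(a) Up to a lattice translation, a constant phase and the symmetry $w\to\bar w$, there are centers $x_c=O(1/\kappa)$ such that
\begin{equation}
\kappa^{-1/2}\psi_{1,2}(x_c+y/\kappa)\to\tfrac12\sqrt{1\pm m_0}\;e^{\mp iz_0y}\sech y
\label{limit}
\end{equation}
in $H^1$, with a uniform bound $O(e^{-|y|/2})$.

(b) If $\Lambda_0<1$, the state is exactly balanced. It has infinitely many nodes, with spacing $\pi/[k_s+O(1/\kappa)]$ on the whole line. If $\Lambda_0>1$, it is polarized and has no nodes.

(c) Let $\Lambda_0>1$, and let $2k_s/k$ stay a fixed distance from the integers. Then the number of peaks on the whole line is
\[
\begin{cases}
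\infty&\text{if }\ \Lambda_0<\sqrt{1+z_0^2},\\
2j+1&\text{if }\ M_{j+1}<\Lambda_0<M_j,\\
1&\text{if }\ \Lambda_0>M_1 .
\end{cases}
\]}

Compression at fixed $k_s$ corresponds to $z_0=0$. The case $z_0>0$ describes a soliton whose width is comparable to the stripe period. In Ref.~\cite{ST}, $2k_s/k=64/3$, so the nonresonance condition in (c) holds.

\medskip
\noindent{\it Proof.} It suffices to show that every subsequence has a further subsequence with these properties. All $O(\cdot)$ bounds below are uniform along the sequence.

\medskip
\noindent{\it Step 1: the envelope.} Write $\psi_{1,2}=\sqrt\kappa\,e^{\mp izy}\phi_{1,2}(y)$ with $y=\kappa(x-x_c)$, and put $f=|\phi|$. Then
\begin{equation}
\frac E{\kappa^2}=\int\big(\tfrac12f'^2-f^4\big)dy+\tfrac12\int\big(|\phi'|^2-f'^2\big)dy+\int(f^4-A)\,dy+\int(1-\cos kx)A_1\,dy+O(\kappa^{-2}).
\label{split}
\end{equation}
Here $A=[a(|\phi_1|^4+|\phi_2|^4)+2b|\phi_1\phi_2|^2]/(2\kappa)$, and $A_1=A+O(f^4/\kappa)$ is the same expression with $\gamma_1,\beta_1$ in place of $a,b$. The definition of $\kappa$ gives $A\le f^4$. So the last three integrals are nonnegative, while the first is at least $-1/6$.

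Test with $x_c=0$ and $\phi=Q\chi$, where $\chi$ is a constant unit spinor for which $A=f^4$. This gives $E/\kappa^2=-1/6+O(\kappa^{-2})$. Hence ground states exist, and for them each integral in Eq.~(\ref{split}) is within $O(\kappa^{-2})$ of its lower bound.

Choose $x_c$ so that $f\to Q$ in $H^1$. A weak limit of $\phi$ has the form $Q\chi(y)$ with $|\chi|=1$ and $\int(Q'^2+Q^2|\chi'|^2)\le\int Q'^2$. So $\chi$ is constant and the convergence is strong. Since $\int_{-1}^1A_1\,dy$ stays bounded away from zero, the last integral in Eq.~(\ref{split}) forces $x_c=O(1/\kappa)$ modulo the period. Finally, $\mu$ equals $E$ plus the interaction energy, so $\mu/\kappa^2\to-\frac16-\frac13$. Thus $\omega:=\sqrt{-2\mu}/\kappa\to1$.

\medskip
\noindent{\it Step 2: the tails.} Let $\bm m=\phi^\dagger\bm\sigma\phi/f^2$ be the local spin direction, and let $\bm e=(\cos2zy,-\sin2zy,0)$. The stationary equation reads
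\begin{equation}
\phi''=(\omega^2+W)\phi,\qquad W=2\kappa^{-2}(V+\kappa gf^2+\bm B\cdot\bm\sigma),\qquad
\bm B=\kappa\delta f^2m_z\hat{\bm z}-\Omega\bm e .
\label{scaled}
\end{equation}
Since $g,\delta=O(\kappa)$, we have $\|W\|=O(f^2+\kappa^{-2})$. The equation bounds $\phi''$ and $\phi'''$, so $\phi\to Q\chi$ in $C^2$ on bounded intervals.

Fix $R$ so that $\|W\|\le1/2$ for $|y|\ge R$. There $(f^2)''\ge0$, so $f$ is nonincreasing in $|y|$. It is also positive, since otherwise $\phi$ would vanish on a half-line. For $y\ge R$,
\[
\phi'+\omega\phi=-\int_y^\infty e^{-\omega(t-y)}W\phi\,dt=O(f^2+\kappa^{-2})\,f ,
\]
and similarly for $y\le-R$. Hence
\begin{equation}
f'/f=-\omega\,{\rm sgn}\,y+O(f^2+\kappa^{-2}),\qquad|\bm m'|=O(f^2+\kappa^{-2})\qquad(|y|\ge R).
\label{tail}
\end{equation}
After enlarging $R$ we obtain
\begin{equation}
f=O(e^{-|y|/2}),\qquad\int_y^\infty f^2dt=O\big(f(y)^2\big)\quad(y\ge0),
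\label{decay}
\end{equation}
and the mirror estimate for $y\le0$. Integrating the bound on $\bm m'$ shows that $\bm m$ tends to $\bm m^\infty=\chi^\dagger\bm\sigma\chi$ uniformly on $|y|\le c\kappa$, for every fixed $c$.

\medskip
\noindent{\it Step 3: the spin direction.} Compare $\phi$ with $f$ times a constant unit spinor of spin direction $\bm t$. The density is unchanged and the kinetic energy does not increase. Minimality therefore gives $\mathcal S[\bm m]\le\mathcal S[\bm t]$, where
\[
\mathcal S[\bm m]=\int f^2\big(\tfrac12\kappa\delta f^2m_z^2-\Omega\,\bm e\cdot\bm m\big)dy .
\]
We have $2\delta=(b-a)\cos kx+(\gamma_0-\beta_0)(1-\cos kx)$. The second term contributes $O((1+y^2)/\kappa)$ to $\kappa\delta$. Also, $\cos kx<0$ only where $f$ is exponentially small in $\kappa$. Thus, uniformly in $y$,
\begin{equation}
\kappa\delta f^2=-3\Omega F\Lambda\,(\cos kx)_+f^2+o(1),
\label{aniso}
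\end{equation}
where the subscript $+$ denotes the positive part.

Now $\int Q^4=1/3$ and $\int Q^2\bm e=(F,0,0)$. For finite $\Lambda_0$, passing to the limit shows that $\bm m^\infty$ maximizes $\frac12\Lambda_0t_z^2+t_x$ on the unit sphere. The maximizers are $(\eta,0,\pm m_0)$. For $\Lambda_0=+\infty$, dividing by $\Lambda$ gives the same conclusion. For $\Lambda_0=-\infty$ it follows by taking $\bm t=(1,0,0)$ and dropping the first term of $\mathcal S[\bm m]$, which is nonnegative up to $o(1)$.

The symmetry $w\to\bar w$ reverses $m_z$, so (a) is proved. If $\Lambda_0>1$, then $m_0>0$, and Theorem 1(i) gives the second half of (b).

\medskip
\noindent{\it Step 4: exact balance for $\Lambda_0<1$.} Step 3 shows only that the polarization is small. We must show that it vanishes.

The current ${\rm Im}\,\phi^\dagger\phi'$ is constant, hence zero. The unit spinor $\phi/f$ therefore has derivative $\frac12(\bm m'\cdot\bm\sigma)\phi/f$, and ${\rm Im}\,\phi^\dagger\bm\sigma\phi'=\frac12f^2\bm m'\times\bm m$. Equation (\ref{scaled}) gives
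\begin{equation}
(f^2\bm m'\times\bm m)'=4\kappa^{-2}f^2\bm B\times\bm m .
\label{torque}
\end{equation}
Put $\tau=(\bm m'\times\bm m)_z$. Then $|(f^2\tau)'|\le4\Omega\kappa^{-2}f^2$, so $\tau=O(\kappa^{-2})$ on the whole line by Eq.~(\ref{decay}). Combining Eq.~(\ref{torque}) with $\bm m\cdot(f^2\bm m')'=-f^2|\bm m'|^2$, we find
\begin{equation}
(f^2m_z')'=f^2\big(4\kappa^{-2}D-|\bm m'|^2\big)m_z,\qquad D=\kappa\delta f^2(1-m_z^2)+\Omega\,\bm e\cdot\bm m .
\label{mz}
\end{equation}

On $|y|\le\kappa$ we have $m_z^2\le1/3$, and we use the identity $(1-m_z^2)|\bm m'|^2=m_z'^2+\tau^2$. On $|y|\ge\kappa$, Eq.~(\ref{tail}) gives $|\bm m'|=O(\kappa^{-2})$. In both regions
\[
|\bm m'|^2m_z^2\le\tfrac12m_z'^2+O(\kappa^{-4})\,m_z^2 .
\]
Multiply Eq.~(\ref{mz}) by $m_z$, integrate, and use Eq.~(\ref{aniso}). The result is
\begin{equation}
0\ge\int f^2\big(\tfrac12m_z'^2+4\kappa^{-2}\tilde D\,m_z^2\big)dy,\qquad
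\tilde D=\Omega\big(\bm e\cdot\bm m-3F\Lambda_+f^2\big)-o(1).
\label{form}
\end{equation}
The function $\tilde D$ is uniformly bounded, and $\int f^2\tilde D\to\Omega F(z_0)[1-(\Lambda_0)_+]>0$.

Let $r=m_z-m_z(0)$. From $\int_0^\infty f^2r^2\,dy=2\int_0^\infty rr'(\int_y^\infty f^2dt)\,dy$, its mirror image and Eq.~(\ref{decay}), we get the Hardy inequality $\int f^2r^2=O(\int f^2m_z'^2)$. Expanding $m_z^2=(m_z(0)+r)^2$ then gives
\[
\int f^2\tilde D\,m_z^2\ge c_1m_z(0)^2-c_2\int f^2m_z'^2
\]
with positive constants $c_1,c_2$. For large $\kappa$, Eq.~(\ref{form}) forces $m_z\equiv0$, and the state is balanced by Theorem 1(i).

For any ground state, write $(m_x+im_y)e^{2izy}=m_\perp e^{i\Theta}$ with $m_\perp\ge0$. Then
\begin{equation}
\rho\propto f^2(1+m_\perp\cos\Theta).
\label{rho}
\end{equation}
In the balanced case $m_\perp=1$ and $d\Theta/dx=\kappa(2z-\tau)=2k_s+O(1/\kappa)$ everywhere. This completes (b).

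\medskip
\noindent{\it Step 5: polarization of the far tails.} To count all peaks we need $m_z\to m_0$ uniformly on the line. Step 2 gives this for $|x|\le L=2\pi/k$. For $x\ge L$ we return to the variable $x$, in which
\[
P^2w=\big[\alpha^2+2(V-\Omega Z)+\mathcal N\big]w,\qquad\alpha=\omega\kappa,\qquad\|\mathcal N\|=O(e^{-c\kappa x}),
\]
for some $c>0$. Here $\mathcal N$ collects the nonlinear terms. By contraction, the equation
\[
X(x)=\int_0^\infty e^{-2\alpha t}\,e^{k_stJ}\big[2(V-\Omega Z)-X^2\big](x+t)\,e^{-k_stJ}dt
\]
has a real, symmetric, $L$-periodic solution $X=O(1/\kappa)$. It satisfies $X'+k_s[J,X]-2\alpha X=X^2-2(V-\Omega Z)$.

Consequently $\zeta=(P+\alpha+X)w$ obeys $(P-\alpha-X)\zeta=\mathcal Nw$, which implies $|\zeta|'\ge\frac12\alpha|\zeta|-|\mathcal Nw|$. As $\zeta$ is bounded and $|w|$ is nonincreasing, $|\zeta|=O(e^{-c\kappa x})|w|$. Multiplying $w$ by a positive scalar function, which leaves $m_z$ unchanged, we obtain
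\[
\tilde w'=-(k_sJ+X_0)\tilde w+O(e^{-c\kappa x})|\tilde w| ,
\]
where $X_0$ is the traceless part of $X$.

Let $Y$ be the fundamental matrix of $Y'=-(k_sJ+X_0)Y$ with $Y(L)=1$. It is real and has determinant one. Over one period it stays within $O(1/\kappa)$ of the rotation $e^{-k_s(x-L)J}$. By hypothesis the angle $k_sL$ stays away from multiples of $\pi$. The monodromy matrix is therefore conjugate to a rotation by a real matrix $1+O(1/\kappa)$. So $Y(x)$ is within $O(1/\kappa)$ of a rotation for all $x\ge L$.

Variation of constants gives $\tilde w(x)=Y(x)[\tilde w(L)+o(1)|\tilde w(L)|]$ uniformly. Real rotations of $w$ preserve $m_z=s/n$, so $m_z\to m_0$ uniformly for $x\ge L$. The same argument applies for $x\le-L$.

\medskip
\noindent{\it Step 6: counting peaks.} Now $m_\perp\to\eta$ uniformly. By Eqs.~(\ref{tail}) and (\ref{rho}), for $y\ge R$ the derivative of $\rho$ has the sign of
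\[
-\big[1+\eta(\cos\Theta+z_0\sin\Theta)\big]+O(f^2)+o(1).
\]
If $\Lambda_0<\sqrt{1+z_0^2}$, then $z_0>0$ and $d\Theta/dy$ is close to $2z_0$ far out. The sign changes infinitely often, so there are infinitely many peaks. If $\Lambda_0>\sqrt{1+z_0^2}$, there are no critical points outside a fixed interval of $y$.

On that interval the rescaled density converges in $C^2$ to a multiple of $\sech^2y\,(1+\eta\cos2z_0y)$. This even function has a nondegenerate maximum at the origin, and no other critical point if $z_0=0$. For $z_0>0$ and $y>0$ its derivative is
\[
-2\sech^2y\,\tanh y\,\big[1-\eta H(2z_0y)\big].
\]
Where $\sin t\ge0$ we have $H(t)\le1<\Lambda_0$. On $(2j-1)\pi<t<2j\pi$,
\[
H'(t)=z_0\coth\Big(\frac t{2z_0}\Big)\sin t\,\Big[\frac1{z_0}\coth\frac t{z_0}-\cot t\Big].
\]
The bracket increases strictly from $-\infty$ to $+\infty$, because $z_0\sinh(t/z_0)>|\sin t|$. Thus $H$ rises from $1$ to its only critical value $M_j$ and then falls to $-1$. Since $\coth$ decreases strictly to one, $M_j$ decreases strictly to $\sqrt{1+z_0^2}$.

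The equation $H=\Lambda_0$ therefore has two simple roots in the $j$th interval if $\Lambda_0<M_j$, and none if $\Lambda_0>M_j$. Each pair of roots gives one peak on either side of the center. These critical points are nondegenerate, so their number is preserved under $C^2$ convergence. This proves (c). $\square$
\medskip

Near the transition $a+b\simeq4\kappa$, so the nodes disappear on the line
\begin{equation}
a^2-b^2\simeq24\,\Omega\,\frac{\pi z}{\sinh\pi z}.
\label{line}
\end{equation}
The last side peaks disappear when $a^2-b^2$ exceeds this value by the factor $M_1$.

In particular, fix $k_s$ and the ratio $\beta_1/\gamma_1$, and let $\gamma_1\to\infty$. The nodes are eventually removed if and only if $\beta_1<\gamma_1$, or $\beta_1=\gamma_1$ and $\gamma_0<\beta_0$. For $\gamma_0=\beta_0$ the outcome thus depends on $\beta_1$, whose value is not reported in Ref.~\cite{ST}.

Compression does not switch off the spin-orbit coupling in either case. The spin current $j_s={\rm Re}\,\psi^\dagger(\sigma_zp+k_s)\psi$ satisfies $j_s'=-4\Omega\,{\rm Im}\,\bar\psi_1\psi_2$, so $|j_s'|\le2\Omega n$. Integration by parts gives
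\begin{equation}
\big|\langle\sigma_zp\rangle+k_s\big|\le2\Omega\int|x-x_c|\,n\,dx=O(1/\kappa).
\end{equation}
At fixed $k_s$ the spin-orbit energy $k_s\langle\sigma_zp\rangle$ therefore tends to $-k_s^2$. This is larger in magnitude than the value $-k_s^2(1-\Omega^2/k_s^4)$ for a free atom at either minimum of the dispersion.

We turn finally to the Fisher informations. By (a), the rescaled amplitude $u$ and its Fourier transform both converge in $H^1$. Taking the modulus is continuous in $H^1$, so we may pass to the limit in Eq.~(\ref{fisher}). The limiting Fourier transform is real, so its Fisher information is $4\langle y^2\rangle$. For $I_x$ we use
\[
\int[(\varrho\sech y)']^2dy=\int\big[(2\sech^4y-\sech^2y)\varrho^2+\varrho'^2\sech^2y\big]dy,\qquad\varrho^2=1+\eta\cos2z_0y .
\]
The required integrals are $\int\sech^2y\cos2zy\,dy=2F$ and $\int\sech^4y\cos2zy\,dy=\frac43(1+z^2)F$. With $F$ and $F''$ evaluated at $z_0$, we find
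\begin{align}
\frac{I_x}{\kappa^2}&\to\frac43+\frac{2z_0^2}{1+\eta F}\Big[\frac83\eta F+\eta^2\int\frac{\sech^2y\,\sin^22z_0y}{1+\eta\cos2z_0y}\,dy\Big],\\
\kappa^2I_p&\to\frac{\pi^2/3-\eta F''}{1+\eta F}.
\end{align}
In the balanced phase the square bracket equals $2+2F/3$.

At fixed $k_s$ these formulas give $I_x\simeq4\kappa^2/3$, $I_p\simeq\pi^2/(3\kappa^2)$ and
\begin{equation}
I_xI_p\to\frac{4\pi^2}9\approx4.39
\end{equation}
for every $\Lambda_0$. This confirms, for strong compression, the growth of $I_x$ and the decay of $I_p$ reported in Ref.~\cite{ST}. But the limit is the same for a state with no nodes and for one with infinitely many, whose side peaks carry an exponentially small weight. A falling Fisher product is therefore not evidence that the nodes have gone.

\section*{4. Concluding remarks}

Pressure from a nonlinear lattice can turn a stripe ground state into a single-peaked one, as Sekh and Talukdar proposed in analogy with the compressed atom. The mechanism is spontaneous spin polarization, and the spin-orbit coupling stays fully effective. The nodes vanish all at once, for strong compression on the line (\ref{line}). The side peaks then vanish in pairs at the thresholds $M_j$. When $b\ge a$, strong compression removes neither.

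Theorem 1 and the criterion (\ref{explicit}) hold at finite compression. Theorem 2 is asymptotic: we have not estimated how large $\kappa$ must be, so it does not classify the ground state at the particular value $\gamma_1=17.84243$ of Ref.~\cite{ST}. We have not treated values of $\Lambda_0$ exactly at a threshold, or the peak count at the resonances $2k_s\in k\mathbb Z$. All results concern stationary states of the one-dimensional mean-field model, and the response to a time-dependent lattice ramp is a separate problem.

\end{document}
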